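# A Tight Bound on the Dimension and Distance of Quantum CSS Codes with Checks of Weight Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum CSS code has check weight $w$ if it can be defined by two parity-check matrices whose rows have weight at most $w$. Check weight three forces distance at most two, whereas check weight five permits asymptotically good codes. We settle the remaining case: every binary $[[n,k,d]]$ CSS code of check weight four satisfies $kd^2\le Cn$ for an absolute constant $C$. Nothing is assumed about the column weights or about a geometric layout. Copies of the planar surface code match the bound up to a constant factor for all $k$ and $d$. This proves, for all CSS codes, the square-root barrier conjectured by Wei, Han, He, Li and Liu. The bound was previously known when every qubit lies in exactly two checks of each type.

The proof removes qubits one after another, starting from the columns of weight one. Wherever removal comes to a halt, the parity-check matrices describe either a surface or a thin tube, and shortest logical operators avoid the tubes. The remaining code has a graphical description with a vertex at infinity, from which the bound follows.

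## I. Introduction

A quantum memory detects errors by measuring parity checks. A check on many qubits needs a long measurement circuit, which is itself a source of errors, so small check weight is a basic design goal. The surface code has check weight four, but spends on the order of $d^2$ qubits on each logical qubit of distance $d$. This paper asks whether any CSS code with the same check weight can do substantially better when arbitrary long-range connections are allowed.

### A. Background on CSS Codes

Let $Q$ be a set of $n$ qubits, and identify subsets of $Q$ with binary vectors. A CSS code [2] is given by a family of *$X$-checks* and a family of *$Z$-checks*. These are subsets of $Q$, and every $X$-check meets every $Z$-check in an even number of qubits. The two families span spaces $S_X$ and $S_Z$, whose elements are called *stabilizers*.

A *$Z$-cycle* is a set that meets every $X$-check evenly. A *$Z$-logical* is a $Z$-cycle outside $S_Z$. The terms $X$-cycle and $X$-logical are defined symmetrically. The dimension is $k=n-\dim S_X-\dim S_Z$, which we assume to be positive. The distance $d$ is the least weight of a logical of either type.

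### B. Background on Geometric Bounds

Bravyi, Poulin and Terhal [4] proved $kd^2=O(n)$ for codes that are local on a two-dimensional grid. For codes on tilings of closed surfaces with bounded degrees and face lengths, Fetaya [5] proved $d^2=O(n)$ and Delfosse [6] proved $kd^2=O(n\log^2(k+1))$. Baspin and Krishna [7] obtained bounds for codes whose connectivity graphs have small separators. Check weight four implies none of these hypotheses, as Section III shows.

### C. Overview of Results

Our main result, stated in Section IV, is that $kd^2=O(n)$ for every CSS code of check weight four.

The starting point is an idea of Balaji, Kini and Kumar [1], who determined the optimal rate of classical codes with sequential recovery. They view the columns of weight one and two of a parity-check matrix as edges of a graph, with the columns of weight one attached to a vertex at infinity. They then grow a tree from that vertex, layer by layer. Two short branches cannot meet, since they would form a codeword of small weight.

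In a quantum code such branches do meet, because stabilizers are codewords of small weight. Columns of weight three or more can also stop the tree from growing. Section V deals with these columns by means of a structure theorem. Section VI then grows the tree in both matrices to a depth proportional to $d$, and Section VII counts the logicals that survive.

We also use the cleaning lemma of Bravyi and Terhal [14], discrete versions of the ball and covering arguments of Gromov [15], and the theorem of Cohn-Vossen [16] on total curvature. Only the last of these is used without proof.

## II. Background on Codes with Small Check Weight

*a) Weight Three:* Stabilizer codes of check weight three have $d\le2$ [8], [9].

*b) Weight Five or More:* There are CSS codes with bounded row and column weights and $k,d=\Theta(n)$ [10], [11]. Hastings [12] showed that the check weight of such a code can be lowered to five while changing its parameters by constant factors. See also [13].

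*c) Weight Four:* Wang, Liu, Li, Kubica and Gu [8] proved $kd^2=O(n)$ for CSS codes of check weight four in which every qubit lies in exactly two $X$-checks and exactly two $Z$-checks. This is the closest earlier result. They also report unpublished bounds by Krishna and Tillich for restricted classes. Wei, Han, He, Li and Liu [9] proved $k/n\le1/4$ when $d\ge4$, and made the following conjecture.

**Conjecture 1** ([9]). *Every stabilizer code of check weight four satisfies $d=O(\sqrt n)$.*

We use the following terminology throughout. A *system* is a finite or countable set of qubits with $X$-checks and $Z$-checks as in Section I-A, each nonempty and of size at most four. Two qubits are *adjacent* if some check contains both. Distances between qubits, connectedness and the balls $B(p,r)$ refer to this adjacency. Each connected component of a cycle is again a cycle. Every statement has a counterpart with $X$ and $Z$ exchanged.

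A qubit is *exceptional* if it lies in three checks of one type, or if two checks of one type share it and a second qubit. It is *regular* if it is not exceptional and lies in exactly two checks of each type.

The *link* $\Gamma(s)$ of a check $s$ is the multigraph on the vertex set $s$ with one edge $s\cap t$ for each check $t$ of the other type such that $|s\cap t|=2$. Checks of opposite types through a regular qubit share exactly two qubits. Indeed, if $s$ and $t$ shared four, the second check of the type of $t$ would share two qubits with $t$. A regular qubit of $s$ therefore has exactly two edges in $\Gamma(s)$, and they lead to distinct neighbors. In particular, **if all qubits of $s$ are regular, then $\Gamma(s)$ is a cycle of length three or four.**

## III. Illustrative Examples

### A. The Planar Surface Code

This code [3] has parameters $[[d^2+(d-1)^2,1,d]]$. Its interior qubits are regular, and its boundary gives columns of weight one. Removing one layer of the boundary lowers the distance by a constant.

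### B. A System on an Expander

Place qubits on the vertices of a cubic bipartite graph. Take the closed neighborhoods of the left vertices as $X$-checks and those of the right vertices as $Z$-checks. Every qubit is exceptional, and the graph may be an expander. However, each qubit gives a column of weight one in one of the two matrices, so the system can be dismantled quickly. It encodes no qubits.

### C. A Tube with a Membrane

Take the square grid on an infinite cylinder of circumference four, with qubits on edges, $X$-checks on vertices and $Z$-checks on faces. Add one $Z$-check that runs around the cylinder. Its four qubits are exceptional, and there is no column of weight one. Here balls grow only linearly. Theorem 6 shows that linear growth is forced whenever exceptional qubits are present and nothing can be removed.

## IV. A Tight Upper Bound for Check Weight Four

**Theorem 1 (Dimension–Distance Bound).** *There is an absolute constant $C$ such that every binary $[[n,k,d]]$ CSS code whose checks have weight at most four satisfies*
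$$kd^2\le Cn.$$

*Proof.* Since $k\le n$, we may assume that $d$ exceeds any fixed constant. The proof has three steps, which are carried out in Sections V–VII.

- **Step 1.** We pass to a code $\mathcal D$ with the same dimension and with distance $d_1=\Omega(d)$, in which all exceptional qubits lie in thin regions.
- **Step 2.** We remove $\Omega(d_1)$ further layers at an additive cost in distance. Shortest logicals of the resulting code $\mathcal E$ are surrounded in $\mathcal D$ by regular qubits up to radius $\Omega(d_1)$.
- **Step 3.** We cover these logicals by $O(n/d_1^2)$ balls and show that each ball accounts for $O(1)$ dimensions. ∎

**Corollary 2.** *The least length of a CSS code with check weight four, dimension $k$ and distance at least $d$ is $\Theta(kd^2)$, uniformly in $k$ and $d$.*

*Proof.* The union of $k$ planar surface codes has length less than $2kd^2$. ∎

**Corollary 3.** *The bound of Theorem 1 also holds for every stabilizer code with generators of weight at most four such that, on each qubit, at most two of the three Pauli matrices occur among the generators.*

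*Proof.* We use the doubling construction of [17]. After single-qubit Clifford operations, each generator has binary form $(a\mid b)$ with $a\cap b=\emptyset$. On $2n$ qubits, take the $X$-checks $(a,b)$ and the $Z$-checks $(b,a)$. This CSS code has check weight at most four and dimension $2k$. Its logicals are the binary forms of the original logical operators, up to exchanging the halves. Its distance is therefore at least $d$, and Theorem 1 applies. ∎

**Remark 1 (Conjecture 1).** Theorem 1 proves Conjecture 1 for all CSS codes, in a form that also accounts for $k$. Together with [10]–[12], it shows that five is the least check weight at which CSS codes can pass the square-root barrier. We do not settle the conjecture for non-CSS codes outside the scope of Corollary 3.

**Remark 2 (The constant).** One step of the proof uses compactness, and we give no numerical value for $C$.

## V. Sequential Removal of Qubits

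### A. Normal Form

A system is *normal* if:

- **(N1)** whenever two distinct checks of one type share at least two qubits, their sum is a check of that type;
- **(N2)** every qubit lies in at most nine checks of each type.

Under (N2), a qubit has at most $54$ neighbors, so $|B(p,r)|\le55^r$.

**Lemma 4.** *Given an $[[n,k,d]]$ CSS code of check weight at most four with $d\ge12$, there is a normal system with at most $n$ qubits, dimension $k$ and distance at least $d/4$.*

*Proof.* Give each qubit an $X$-cost and a $Z$-cost, both initially $1$. The cost of a vector of a given type is the sum of the corresponding costs of its qubits. We eliminate stabilizers of weight one or two while maintaining three properties:

- $S_X$ and $S_Z$ are spanned by vectors of cost at most four;
- every logical has cost at least $d$;
- at least one of the two costs of each qubit is at most four.

If $\{a\}\in S_Z$, delete $a$. If $\{a,b\}\in S_Z$, let $a$ have the smaller $Z$-cost. This cost is at most four, because $a$ occurs in a spanning vector. Replace $b$ by $a$, modulo two, in all $Z$-type vectors. Then delete $b$ and add its $X$-cost to that of $a$.

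In both cases $n$ and $\dim S_Z$ fall by one, and no $Z$-type vector increases in cost. Every new $Z$-logical is an old one. An old $X$-cycle avoids $a$ in the first case, and contains both or neither of $a,b$ in the second. Hence old and new $X$-cycles correspond bijectively with equal costs, as do the $X$-stabilizers. So $k$ and the three properties are preserved. Treat $S_X$ symmetrically, and continue as long as possible.

At the end, suppose that a qubit $q$ has $Z$-cost above four. Then it lies in no $Z$-stabilizer, so $\{q\}$ is an $X$-logical and its $X$-cost is at least $d$. This contradicts the third property. Thus all costs are at most four, and the distance is at least $d/4\ge3$. In particular, every nonempty cycle has weight at least three.

Now take all nonzero stabilizers of weight at most four as the checks. Then (N1) holds. Consider the $Z$-checks containing a pair $\{a,b\}$. Their parts outside the pair are nonempty and pairwise disjoint, since there is no cycle of weight one or two. Some $X$-check contains exactly one of $a,b$, and it must meet each of these parts. So there are at most three such $Z$-checks. Finally, $a$ lies in some $X$-check $s$, and each $Z$-check through $a$ contains another qubit of $s$. This gives (N2). ∎

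### B. Peeling

Two $X$-checks through $q$ are *linked* if their sum is an $X$-check. We call $q$ *$X$-free* if the $X$-checks through it form at most one class under the equivalence relation generated by linking. This includes the case of a column of weight at most one. A qubit is *free* if it is $X$-free or $Z$-free.

To *$X$-peel* an $X$-free qubit $q$, delete all $X$-checks containing it, and then delete $q$ from $Q$ and from the $Z$-checks. Empty checks are discarded and equal checks of one type are merged. Peeling preserves (N1) and (N2). It creates no new adjacencies and no new exceptional qubits.

**Lemma 5.** *In a code of distance at least two, $X$-peeling $q$ replaces $S_X$ by $\{x\in S_X:q\notin x\}$, replaces $S_Z$ by its projection, and preserves $k$. Every new $X$-logical is an old one. If $z$ is a new $Z$-logical, then $z$ or $z\cup\{q\}$ is an old one, and $q$ is needed only if it is adjacent to a qubit of $z$.*

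*Proof.* The sum of two $X$-checks through $q$ telescopes into a sum of $X$-checks that avoid $q$. This gives the description of $S_X$.

If $q$ lies in an $X$-check, then $\dim S_X$ falls by one. Also $\{q\}\notin S_Z$, so $\dim S_Z$ is unchanged. Otherwise $\{q\}$ is a $Z$-cycle and hence a stabilizer, and only $\dim S_Z$ falls by one. Thus $k$ is preserved.

The assertion about $X$-logicals follows from the description of $S_X$. By the telescoping, $z$ has the same parity on all $X$-checks through $q$. Adding $q$ when this parity is odd gives an old $Z$-cycle. That cycle is not a stabilizer, because its projection $z$ is not. ∎

### C. Structure When No Qubit Is Free

**Theorem 6.** *Suppose that a connected normal system has an exceptional qubit and no free qubit. Then for every qubit $p$ there is a $W$ such that $|B(p,r)|\le Wr$ for all $r\ge1$.*

*Proof.* See Appendix A. ∎

Put $f(W)=10^4W^2$.

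**Corollary 7.** *There is an absolute integer $R\ge1$ with the following property. In a normal system, suppose that $B(p,R)$ contains no free qubit and $B(p,1)$ contains an exceptional qubit. Then some integer $W\ge1$ satisfies*
$$f(W)\le R,\qquad |B(p,f(W))|\le Wf(W).\tag{1}$$

*Proof.* Otherwise, choose a counterexample for every $R$. By (N2), the rooted balls of a given radius, with the checks they contain, have finitely many isomorphism types. Along a diagonal subsequence, the ball of each radius is therefore eventually constant. Normality, freeness and exceptionality are local properties. So the limit is a connected normal system with an exceptional qubit and no free qubit. In it, $|B(p,f(W))|>Wf(W)$ for every $W$, contrary to Theorem 6. ∎

### D. The First Phase

Start from the system of Lemma 4, and fix a proper coloring of its adjacency graph with $55$ colors. In a *round*, we visit the qubits of one color in turn and peel each one that is free when visited. A *pass* consists of $55$ rounds, one for each color. Let $\mathcal D$ be the system obtained after $J=55^{R+2}+1$ passes, and let $d_1$ be its distance.

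Qubits of one color are not adjacent. When a logical is lifted through a round by Lemma 5, every added qubit is therefore a neighbor of the logical with which we began. So a round, or any part of one, divides the distance by at most $55$. For large $d$, Lemma 5 applies throughout, $\mathcal D$ has dimension $k$, and
$$d_1\ge \frac{d}{4\cdot55^{55J}}.\tag{2}$$

A qubit $p$ of $\mathcal D$ is *narrow*, with parameter $W$, if (1) holds in $\mathcal D$.

**Lemma 8.** *If a qubit $p$ of $\mathcal D$ is not narrow, then neither $p$ nor any of its neighbors is exceptional. Moreover, the link of each check through $p$ is a subgraph of a cycle of length three or four.*

*Proof.* In some pass, no qubit of the initial ball $B(p,R+2)$ is peeled. During that pass, the family of checks contained in the initial ball $B(p,R+1)$ does not change. Hence no qubit within distance $R$ of $p$ is free at the start of the pass.

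If $B(p,1)$ contained an exceptional qubit at that time, Corollary 7 would give (1). Since balls only shrink, $p$ would be narrow. So all qubits of $B(p,1)$ were then regular, and the links of the checks through $p$ were cycles. Further peeling can only delete vertices and edges of these links. ∎

## VI. A Graphical Representation of the Reduced Code

### A. Shortest Logicals Avoid Narrow Qubits

A $Z$-logical $z$ is *taut* if it has least weight in $z+S_Z$ and no nonempty proper subset of it is a $Z$-cycle. Taut logicals are connected.

A least-weight representative of a nonzero class is a disjoint union of minimal nonempty cycles. Each of these has least weight in its own class, and so is taut. Hence the taut $Z$-logicals span the $k$-dimensional space of $Z$-cycles modulo $S_Z$, and every $Z$-logical of minimum weight is taut.

**Lemma 9.** *Let $p$ lie on a taut $Z$-logical $z$. If $r\le|z|$ and $B(p,r)$ contains no $X$-logical, then $|B(p,r)|\ge r^2/2$.*

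*Proof.* Let $i<r$ and $B=B(p,i)$. A subset of $B$ orthogonal to the restrictions of all $Z$-checks is an $X$-cycle. It is therefore a stabilizer, and so is orthogonal to $z$. By duality, $z\cap B$ is the restriction of a sum $\sigma$ of $Z$-checks that meet $B$.

The vector $z+\sigma$ avoids $B$ and agrees with $z$ outside $B(p,i+1)$. By minimality and connectedness of $z$,
$$|B(p,i+1)\setminus B|\ge|z\cap B|\ge i+1.$$
Now sum over $i$. ∎

**Corollary 10.** *Suppose that a code obtained from $\mathcal D$ by peeling has distance greater than $55^R$, and let $p$ lie on one of its taut logicals. Then $|B(p,r)|\ge r^2/2$ in $\mathcal D$ for all $r\le R$. The distance in $\mathcal D$ from $p$ to any narrow qubit with parameter $W$ exceeds $f(W)/2$.*

*Proof.* Balls of radius at most $R$ are too small to contain logicals, so Lemma 9 applies. Balls in $\mathcal D$ are at least as large as in the peeled code. If a narrow qubit $u$ were within $f/2$ of $p$, where $f=f(W)$, then $f^2/8\le|B(u,f)|\le Wf$. This is false. ∎

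### B. The Tree at Infinity

Following [1], define a graph $G_X$ whose vertices are the $X$-checks of $\mathcal D$ and one more vertex $\infty$. Each non-exceptional qubit of $\mathcal D$ is an edge joining its $X$-checks, with any missing end placed at $\infty$. A $Z$-check consisting of regular qubits is a cycle of length three or four in $G_X$. Define $G_Z$ symmetrically.

The second phase consists of $T=\lfloor d_1/220\rfloor$ passes under a stricter rule. A qubit is peeled when it is non-exceptional in $\mathcal D$ and currently lies in at most one check of some type, and it is peeled with respect to that type. In this phase checks keep their names, so equal checks are not merged and empty checks are not discarded. This does not affect Lemmas 5 and 9. Call the final code $\mathcal E$.

At any time, let $G'_X$ be obtained from $G_X$ by identifying the deleted $X$-checks with $\infty$ and dropping the peeled edges. Define $G'_Z$ likewise. A set of edges of $G'_X$ is a $Z$-cycle of the current code exactly when it has even degree at every vertex.

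**Lemma 11.** *After $j\le55T$ rounds of the second phase, the distance is at least $d_1-2j$. In particular, $\mathcal E$ has dimension $k$ and distance at least $d_1/2$. Each taut $Z$-logical of $\mathcal E$ is a simple cycle in $G'_X$, and is a path or a cycle in $G_X$.*

*Proof.* Use induction on $j$. During and after round $j$, the distance is at least $d_1/110$, which exceeds $55^R$ for large $d$. By Lemma 8 and Corollary 10, a taut $Z$-logical $z$ contains no exceptional qubit of $\mathcal D$. It is thus a simple cycle of $G'_X$. In $G_X$ it is either a cycle or a path whose ends are deleted checks or $\infty$.

When an $X$-check is deleted, the qubit being peeled joins it either to $\infty$ or to a check deleted in an earlier round. These edges form a tree rooted at $\infty$, of depth at most $j$. Adding at most two tree paths to $z$ gives a $Z$-cycle $\hat z$ of $\mathcal D$.

All the added qubits were $X$-peeled. If $\hat z$ were a stabilizer, repeated use of Lemma 5 would show that $z$ is one. Hence $d_1\le|\hat z|\le|z|+2j$. The same argument applies to $X$-logicals. ∎

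### C. The Neighborhood of a Surviving Logical

In this subsection, distances and regularity refer to $\mathcal D$, and $L$ is a taut $Z$-logical of $\mathcal E$.

**Lemma 12.** *If a narrow qubit lies at finite distance $\rho$ from $L$, then some qubit at distance less than $\rho$ from $L$ is not regular.*

*Proof.* See Appendix B. ∎

**Lemma 13.** *Every qubit at distance less than $T/2$ from $L$ is regular.*

*Proof.* Suppose that $\{a,b\}=s\cap t$ is a link edge and $b$ is not exceptional. Once $a$ has been peeled, one of $s,t$ has been deleted. So $b$ is peeled by the end of the next pass.

Now let $q$ be regular and not narrow, and suppose that a neighbor $q'$ is peeled by pass $j\ge1$. We claim that $q$ is peeled by pass $j+2$. Take a check $s$ containing both. If $qq'$ is an edge of $\Gamma(s)$, the observation above applies.

Otherwise, by Lemma 8, $\Gamma(s)$ is a subgraph of a four-cycle $q,a,q',b$ that includes the edge $qa$, and $a$ is not exceptional. If $aq'$ is an edge, apply the observation twice. If it is not, then $a$ lies in only one check of the type opposite to $s$, and is peeled in the first pass. The claim follows.

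Let $u$ be nearest to $L$ among the qubits that are narrow or not regular, and let $\rho$ be its distance. If there is none at finite distance, we are done. By Lemma 12, $u$ is not narrow. It is therefore neither exceptional nor regular, so it is peeled in the first pass. If $2\rho+1\le T$, the claim applied along a shortest path would show that a qubit of $L$ is peeled. Hence $\rho\ge T/2$. ∎

## VII. Counting the Logical Operators

**Lemma 14.** *If all qubits of $B(p,j+1)$ are regular, then $|B(p,j)|\le(2j+1)^2$.*

*Proof.* Consider the Tanner graph, which joins each qubit to its checks. Let $\sigma_i$ be the number of its vertices at distance $i$ from $p$. Up to level $2j$, every vertex has three or four neighbors. They can be ordered cyclically so that consecutive ones have a second common neighbor. For a check, use its link. For a qubit, alternate the two types.

Call a vertex *single* if it has exactly one neighbor on the previous level. Let $u$ be single, on a level at least two, with previous neighbor $w$. Let $w'$ be any previous neighbor of $w$. Then $u$ and $w'$ are not consecutive around $w$, since otherwise $u$ would have a second previous neighbor. So $w$ is single and determines $u$. It follows that each level has at most four single vertices.

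Counting the edges between levels $i$ and $i+1$ gives $2\sigma_{i+1}-4\le2\sigma_i+4$. As $\sigma_1=4$, we get $\sigma_i\le4i$. Therefore $|B(p,j)|\le1+\sum_{i=1}^j8i=(2j+1)^2$. ∎

*Completion of the proof of Theorem 1.* Put $r=\lfloor T/12\rfloor$, which we may assume is at least four. We work in $\mathcal E$. Let $P$ be the union of its taut $Z$-logicals. By Lemma 13, all qubits within $\mathcal D$-distance $5r+3$ of $P$ are regular in $\mathcal D$. We first show:

> $(*)$ If $p\in P$ and $x$ is within distance $j$ of $p$, where $1\le j\le4r+2$, then every end of $p$ is joined to every end of $x$ by a walk of length at most $2j$ in $G'_X$. The same holds in $G'_Z$.

It suffices to treat two adjacent qubits. If they share an $X$-check, they share an end. Suppose that they share a $Z$-check. In $\mathcal D$ this check is a cycle of length at most four in $G_X$. Since the check survives, its lost edges were $X$-peeled, so both ends of each lost edge are now $\infty$. Its remaining edges form a closed walk of length at most four in $G'_X$. This proves $(*)$.

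By $(*)$, an $X$-cycle inside $B(p,r)$, with $p\in P$, is a sum of closed walks of length at most $4r+1$ in $G'_Z$. These are shorter than the distance of $\mathcal E$, so they are stabilizers. Lemma 9 now gives $|B(p,r)|\ge r^2/2$ for every $p\in P$.

Choose a maximal set $N\subseteq P$ with pairwise distances greater than $2r$. The balls of radius $r$ about its points are disjoint, so $|N|\le2n/r^2$. By Lemma 14, applied in $\mathcal D$, the number of points of $N$ within distance $4r+2$ of a given one is at most
$$\frac{(10r+5)^2}{r^2/2}\le450.$$

Fix an end $v(p)$ in $G'_X$ of each $p\in N$, and select walks as follows:

- for distinct $p,p'\in N$ at distance at most $4r+2$, one walk of length at most $8r+4$ from $v(p)$ to $v(p')$;
- for each $p\in N$, one walk of length at most $4r+1$ from $v(p)$ to $\infty$, if such a walk exists.

At most $450|N|$ walks are selected.

Let $L$ be a taut $Z$-logical, with vertices $w_0,w_1,\ldots,w_\ell=w_0$ in $G'_X$. If $w_i\ne\infty$, choose an edge of $L$ at $w_i$ and a point $p_i\in N$ within distance $2r$ of that edge. By $(*)$, there is a walk $\alpha_i$ of length at most $4r$ from $w_i$ to $v(p_i)$. If $w_i=\infty$, let $\alpha_i$ be empty.

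When $p_i$ and $p_{i+1}$ are both defined, they are within distance $4r+2$. In every case, the edge $w_iw_{i+1}$, the walks $\alpha_i,\alpha_{i+1}$ and at most one selected walk form a closed walk. Its length is at most $16r+5<d_1/2$, so it is a stabilizer.

Summing over $i$ cancels the $\alpha_i$. Thus $L$ is congruent modulo $S_Z$ to a sum of selected walks. Since taut logicals span the logical space,
$$k\le450|N|\le\frac{900n}{r^2}.$$
Finally $r=\lfloor d_1/2640\rfloor$, and (2) completes the proof. ∎

## Appendix A: Proof of Theorem 6

We begin with the consequences of having no free qubit. Every qubit lies in at least two checks of each type. An $X$-check and a $Z$-check $t$ cannot share four qubits. If they did, every other $Z$-check through one of these qubits would be linked to $t$ by (N1), and that qubit would be free. So checks of opposite types share zero or two qubits.

For the same reason, every vertex of a link has at least two distinct neighbors. Hence each check has size three or four. Also, *any two vertices dominate a link*, meaning that every other vertex is adjacent to one of them. By (N1), distinct checks of one type share at most two qubits.

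### Step 1: Blocking Sets Force Linear Growth

Call a finite nonempty set $A$ of qubits *blocking* if $s\cap A$ dominates $\Gamma(s)$ for every check $s$ meeting $A$. Only checks with $|s\cap A|=1$ need to be examined. In particular, a stopping set [18], which no check meets exactly once, is blocking.

Let $A_0$ be blocking, and let $A_{j+1}$ be the union of the checks that meet $A_j$. If $A_j$ is blocking, then:

> $(\dagger)$ For each $y\in A_{j+1}\setminus A_j$, some $X$-check and some $Z$-check intersect in $\{a,y\}$ with $a\in A_j$.

So each qubit of $A_{j+1}$ lies in checks of both types that are contained in $A_{j+1}$. By even intersection, $A_{j+1}$ is a stopping set. Thus $A_j$ is a stopping set for all $j\ge1$.

Let $\mu_j$ be the binary rank of the matrix
$$M_j(s,t)=|s\cap t\cap A_j|\bmod 2,$$
whose rows are indexed by $X$-checks and columns by $Z$-checks. Fix $j\ge1$ and put $F=A_{j+1}\setminus A_j$. Let $V_X,V_Z\subseteq\mathbb F_2^F$ be spanned by the restrictions of the $X$-checks and the $Z$-checks that meet $A_j$.

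These restrictions have weight at most two, and by $(\dagger)$ those of each type cover $F$. A basis chosen from them also covers $F$. Hence $\dim V_X,\dim V_Z\ge|F|/2$. By even intersection, the inner product on $V_X\times V_Z$ has rank $\mu_j$.

A check that meets $A_j$ lies inside $A_{j+1}$, so its row or column of $M_{j+1}$ is zero. The restrictions to $F$ of the other $X$-checks lie in $V_Z^\perp$, and those of the other $Z$-checks lie in $V_X^\perp$. Therefore
$$\mu_{j+1}\le\dim V_Z^\perp-\dim(V_Z^\perp\cap V_X)=|F|-\dim V_Z-\dim V_X+\mu_j\le\mu_j.$$

Each column of $M_j$ has at most $36$ nonzero entries, so $M_j$ has at most $36\mu_j$ nonzero rows. By $(\dagger)$, the corresponding checks cover $F$. Thus $|F|\le72\mu_1$, and balls grow at most linearly.

From now on, we may assume that there is no blocking set.

### Step 2: Checks of One Type Share at Most One Qubit

Suppose that two $Z$-checks share two qubits. By (N1), there are disjoint nonempty sets $P_1,P_2,P_3$, each of size at most two, such that every $t_{ij}=P_i\cup P_j$ is a $Z$-check.

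An $X$-check meets the three sets with equal parities. Call it *odd* if it contains exactly one qubit of each. Every $a\in P_i$ lies in an odd check, since it has a neighbor in $\Gamma(t_{ij})$ outside $P_i$.

Let $v$ be an odd check, with $v\cap P_i=\{a_i\}$. For $\{i,j,l\}=\{1,2,3\}$, the checks $t_{ij}$ and $t_{il}$ are linked. By (N1), all $Z$-checks that contain $a_i$ together with $a_j$ or $a_l$ belong to their class at $a_i$. As $a_i$ is not free, some $Z$-check $g_i$ through $a_i$ lies outside this class. So $v$ has a fourth qubit $x$, and $g_i\cap v=\{a_i,x\}$ for $i=1,2,3$.

No two of the $g_i$ share a qubit other than $x$. Otherwise $g_i+g_j$ would be a check that contains $a_i,a_j$ and is linked to $g_i$.

Let $A$ be the union of the odd checks, and suppose that a check $w$ meets $A$ exactly once. Each qubit of $P_1\cup P_2\cup P_3$ lies in checks of both types that are contained in $A$. So $w$ must meet $A$ in the fourth qubit $x$ of an odd check, and $w$ must be an $X$-check. The corresponding $g_1,g_2,g_3$ then give $x$ three distinct neighbors in $\Gamma(w)$. Thus $A$ is blocking, a contradiction.

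### Step 3: Exceptional Qubits Lie on Closed Lines

All links are now simple graphs. The degree of $a$ in $\Gamma(s)$ is the number of checks of the other type through $a$, and so this number is two or three.

No qubit $a$ lies in three checks of each type, since $\{a\}$ would be blocking. No link $\Gamma(s)$ is $K_4$, since $s$ would be blocking. Indeed, a check that meets $s$ once has the same type as $s$, and the shared qubit has degree three in its link as well. So every link is a triangle, a four-cycle, or a *diamond*, that is, $K_4$ minus an edge.

Call an edge $(s,a)$ of the Tanner graph a *branch edge* if $a$ has degree three in $\Gamma(s)$. Each qubit and each check lies on zero or two branch edges. These edges therefore form disjoint cycles and two-way infinite paths, which we call *branch lines*. All checks on one line have the same type. At least one line exists, because there is an exceptional qubit.

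We use the following classical fact.

> A connected complete piecewise flat surface without boundary, whose cone points are isolated and have angles $\theta_v\le2\pi$, satisfies $\sum_v(2\pi-\theta_v)\le4\pi$.

After rounding off the cone points, this is the Gauss–Bonnet theorem for compact surfaces and Cohn-Vossen's theorem [16] for noncompact ones.

For each pair of checks of opposite types with $s\cap t=\{a,b\}$, take a unit square with corners $s,a,t,b$. A branch edge is a side of three squares, and every other Tanner edge is a side of two. Glue the squares along the non-branch edges only. The result is a surface with boundary, with the following angles.

- A vertex on no branch line gives an interior point of angle $3\pi/2$ or $2\pi$.
- At a qubit on a branch line, the squares are arranged as the edges of $K_{2,3}$. The qubit gives three boundary points of angle $\pi$.
- At a check on a branch line, the squares are arranged as the edges of a diamond. The check gives boundary points of angles $\pi$, $\pi$ and $\pi/2$.

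An infinite branch line would be covered by three boundary lines. One of these would contain infinitely many angles $\pi/2$. Double the component containing it along the boundary. This gives a complete surface with all cone angles at most $2\pi$ and infinitely many equal to $\pi$, contrary to the stated fact. Hence every branch line is finite.

### Step 4: Growth Around a Closed Line

Join two checks if they have opposite types and intersect. This graph is connected and bipartite, and checks that share a qubit are within distance two in it. Let $U_0$ be the set of checks on one branch line, and let $U_j$ be the set of checks at distance $j$ from $U_0$.

Since all checks in $U_0$ have one type, each edge of $\Gamma(s)$, for $s\in U_j$, comes from $U_{j-1}$ or from $U_{j+1}$. Call it *backward* or *forward* accordingly. A qubit of $s$ is a *back qubit* if all its link edges are backward, and a *front qubit* if all are forward. For $j\ge1$, we have:

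> $(\ddagger)$ Let $s\in U_j$, $t\in U_{j+1}$ and $x\in s\cap t$. If $x$ has a backward edge in $\Gamma(s)$, then $x$ is a back qubit of $t$.

Indeed, $x$ lies in a check of $U_{j-1}$, and every check of the type of $s$ through $x$ meets that check.

Every check of $U_1$ has a back qubit, because each edge of a diamond contains a vertex of degree three. Suppose that $s\in U_j$ has a back qubit and that $\{x,y\}=s\cap t$ is a forward edge. The back qubit is adjacent in $\Gamma(s)$ to $x$ or $y$. By $(\ddagger)$, one of $x,y$ is a back qubit of $t$. By induction, every check outside $U_0$ has a back qubit. On levels at least two, every backward edge contains one.

Call a check outside $U_0$ *live* if it has a front qubit. A back qubit and a front qubit are not adjacent in the link. So a live check has exactly one of each, together with two *side qubits* adjacent to both. Let $\ell_j$ be the number of live checks in $U_j$.

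Let $t\in U_{j+1}$ be live, with $j\ge1$, and let $x$ be its back qubit. Every check $s$ of the other type through $x$ lies in $U_j$. Write $s\cap t=\{x,y\}$. By $(\ddagger)$, $y$ is a front qubit of $s$. So $s$ is live and $x$ is one of its side qubits.

By Step 2, $t$ is the only check of its type containing $x$ and the front qubit of $s$. Hence $x$ determines $t$. Each such $x$ is a side qubit of at least two live checks in $U_j$, which gives $\ell_{j+1}\le\ell_j$.

A live check has at most three forward edges. Now consider a check on a level at least two that is not live. If it has two back qubits, it has at least three backward edges and at most one forward edge. If it has only one back qubit, that qubit is adjacent to all the others. The numbers of backward and forward edges are then $(2,1)$ or $(3,2)$.

The number $e_j$ of edges between $U_j$ and $U_{j+1}$ therefore satisfies
$$e_j\le3\ell_1+\tfrac23e_{j-1}\qquad(j\ge2).$$
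So $e_j$ and $|U_j|$ are bounded, and balls grow at most linearly. ∎

## Appendix B: Proof of Lemma 12

We work in $\mathcal D$. For a set $U$ of $X$-checks, put $\partial U=\sum_{s\in U}s$. A regular qubit lies in $\partial U$ exactly when one of its ends is in $U$ and the other is not. Let $V$ be the set of $X$-checks meeting $\partial U$, and put $U^+=U\cup V$ and $U^-=U\setminus V$.

The next lemma is a discrete form of the second variation inequality for curves on a surface of nonnegative curvature.

**Lemma 15.** *Suppose that all qubits within distance one of $c=\partial U$ are regular, and that no $X$-check has more than half of its qubits in $c$. Then $|\partial U^+|+|\partial U^-|\le2|c|$.*

*Proof.* Both $\partial U^+$ and $\partial U^-$ lie in the union of the checks of $V$, so they consist of regular qubits. Call an edge of $G_X$ *outgoing* if exactly one of its ends is in $V$. The left side of the inequality is the number of outgoing edges.

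For $s\in V$, let $o(s)$ be the number of outgoing edges at $s$. Among the ordered pairs $(e,e')$ adjacent in $\Gamma(s)$ with $e\in c$, let $a(s)$ count those with $e'\in c$, and let $b(s)$ count those with $e'$ outgoing. Then
$$o(s)\le|s\cap c|+b(s)-a(s).\tag{3}$$
There are three cases to check.

- If $|s\cap c|=1$, then $a(s)=0$, and at most one qubit of $s$ is neither in $c$ nor adjacent to it in the link.
- If $s\cap c$ is an opposite pair in a four-cycle, then $a(s)=0$ and $o(s)\le2$.
- If $s\cap c$ is a consecutive pair in a four-cycle, then $a(s)=2$ and $o(s)=b(s)$.

Each counted pair belongs to one $Z$-check, which is a cycle of $G_X$ meeting $c$ evenly. If that cycle contributes to $\sum b(s)$, it has a vertex outside $V$. It is then a four-cycle with exactly two consecutive edges in $c$. So it contributes two to $\sum a(s)$ and at most two to $\sum b(s)$. Hence $\sum b(s)\le\sum a(s)$, and summing (3) proves the lemma. ∎

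To prove Lemma 12, let $h(x)$ be the distance from $x$ to $L$. Suppose that $u$ is narrow with parameter $W$, that $h(u)=\rho$, and that every qubit with $h<\rho$ is regular. Write $f=f(W)$. By Corollary 10, $\rho>f/2$. We will find a small cut between $u$ and $L$, and show that it can always be moved closer to $L$.

### Step 1: Finding a Small Cut

Choose a shortest path $q_0\in L,q_1,\ldots,q_\rho=u$, so that $h(q_i)=i$. The set $L$ is connected and has more than $55^R$ qubits. It therefore contains a qubit $y$ at distance $f/2$ from $q_0$. Then
$$\operatorname{dist}(q_i,y)\ge\max(i,\,f/2-i)\ge f/4.\tag{4}$$

There is a walk $\gamma_1$ in $G_X$ from an end $s_1$ of $q_{\rho-2}$ to an end of $q_0$, all of whose edges are within distance one of $\{q_0,\ldots,q_{\rho-2}\}$. By Lemma 11, we can continue it along $L$ to an end $s_2$ of $y$. Let $\gamma$ be the sum of the edges of the whole walk.

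A *separator* is an $X$-cycle that meets $\gamma$ in an odd number of qubits. Thus $\partial U$ is a separator exactly when $U$ contains just one of $s_1,s_2$. Put $D=200W$ and
$$\Omega_j=\{x:\ h(x)\le\rho-jD,\ \operatorname{dist}(x,y)\ge jD\},\qquad1\le j\le4W+1.$$
Here $jD\le1000W^2$, whereas $f/4=2500W^2$. The checks $s_1,s_2$ do not meet $\Omega_1$.

By (1), there is an $r\in(f/4,f/2]$ such that at most $4W$ qubits lie at distance exactly $r$ from $u$. Let $U$ consist of the $X$-checks that meet $B(u,r-1)$. It contains $s_1$ but not $s_2$. Every regular qubit of $\partial U$ is at distance exactly $r$ from $u$.

Some connected component $c$ of $\partial U$ is a separator. Take $x\in c\cap\gamma$. It is regular and $r<\rho$, so $x\notin L$ and $x$ lies on $\gamma_1$. Hence $h(x)\le\rho-r+2$ and $\operatorname{dist}(x,y)\ge f/4-1$. The ball $B(x,4W)$ therefore lies in $\Omega_{4W+1}$ and is regular. Since $c$ is connected and has at most $4W$ regular qubits, it lies inside this ball.

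Let $m_j$ be the least weight of a separator contained in $\Omega_j$. We have shown that
$$1\le m_1\le\cdots\le m_{4W+1}\le4W.$$
So $m_j=m_{j+1}=m$ for some $j$. By minimality, every separator of weight $m$ in $\Omega_j$ is connected, and so has diameter at most $m-1$. Among the separators of weight $m$ in $\Omega_{j+1}$, choose $c_0$ so that the maximum of $h$ on $c_0$ is least.

### Step 2: Constructing Parallel Cuts

Since $m<d_1$, we can write $c_0=\partial U_0$. Put $M=30m$, so that $M+1\le D$. For $0\le i<M$, define $U_{i+1}=U_i^+$ and $U_{-i-1}=U_{-i}^-$, and put $c_i=\partial U_i$.

We claim that each $c_i$ is a separator of weight $m$ within distance $|i|$ of $c_0$. Suppose that this holds for some $i$ with $|i|<M$. Adding to $c_i$ any $X$-checks that meet it gives a separator in $\Omega_j$, which has weight at least $m$. So no $X$-check has more than half of its qubits in $c_i$, and both $\partial U_i^\pm$ have weight at least $m$. By Lemma 15, both have weight exactly $m$. The claim follows by induction.

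For an $X$-check $s$, let $\lambda(s)$ be the least $i\in[-M,M]$ with $s\in U_i$, or $M+1$ if there is none. By construction, a regular edge with one end in $U_i$, for $i<M$, has its other end in $U_{i+1}$. So $\lambda$ changes by at most one along such an edge. For a regular qubit $x$, let $\lambda(x)$ be the larger of the values at its ends. This function has three properties.

1. It equals $i+1$ on $c_i$.
2. For $-M<i\le M$, it takes the value $i$ on at most $4m$ regular qubits, because $|U_i\setminus U_{i-1}|\le m$.
3. It differs by at most one on adjacent qubits with $h\le\rho-2$. Such qubits share an end or lie on a cycle of length at most four. So each end of one is equal or adjacent to an end of the other.

Suppose that $x\in c_i\cap L$ with $|i|\le5m$. Then these properties give
$$|B(x,20m)|\le4m(40m+1)<(20m)^2/2,$$
contrary to Corollary 10. Hence $c_{-5m}$, $c_0$ and $c_{5m}$ all meet $\gamma_1$.

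### Step 3: Moving the Cut Closer

Choose indices $a_-,a_0,a_+\le\rho-2$ such that $q_{a_-},q_{a_0},q_{a_+}$ are within distance one of $c_{-5m},c_0,c_{5m}$, respectively. Properties 1 and 3 give $|a_\pm-a_0|\ge5m-2\ge3m$.

Suppose that both $a_-$ and $a_+$ exceed $a_0$. Some index $a$ between them has $\lambda(q_a)=1$. Then $q_a$ has an end in $U_1\setminus U_0$, and so is within distance one of $c_0$. This gives $|a-a_0|\le m+1<3m$, which is impossible.

So one of $a_\pm$ is at most $a_0-3m$. On the corresponding separator $c_{\pm5m}$, we have $h\le a_0-2m$. On the other hand, $h\ge a_0-1$ at some qubit of $c_0$. By (4), the new separator is at distance at least $f/4-m$ from $y$. It therefore lies in $\Omega_{j+1}$, has weight $m$, and has a smaller maximum of $h$ than $c_0$. This contradicts the choice of $c_0$. ∎
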